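# The Approximability of Exploration Contracts: A Square-Root Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer, Schecker and Schewior gave polynomial-time algorithms for several special cases of contract design for a Pandora's box search and left the general case open. We determine its approximation exponent. For $n$ boxes with $m$ prizes each and $N=nm$, we give a deterministic $O(\sqrt{N\log N})$-approximation and prove that approximation within $N^{1/2-\varepsilon}$ is NP-hard. The problem is APX-hard already for $m=6$. We also answer a second question of theirs: payments never need to exceed the principal's value.

## 1. Introduction

**Model [1].** There are $n$ boxes with at most $m$ possible prizes each. Put $N=nm$ and assume $N\ge2$. We write $j\in i$ if $j$ is a prize of box $i$. Box $i$ has opening cost $c_i\ge0$ and contains $j\in i$ with probability $p_j>0$, independently of the other boxes. Prize $j$ is worth $a_j\ge0$ to an agent and $b_j\ge0$ to a principal. All data are rationals given in binary.

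A *contract* specifies payments $0\le t_j\le b_j$. The agent opens boxes adaptively, pays the opening costs, and selects at most one prize he has found. If he selects $j$, he receives $a_j+t_j$ and the principal receives $b_j-t_j$. He maximizes his expected utility and breaks ties in her favor. Let $F(t)$ be her expected utility and $\mathrm{OPT}=\max_tF(t)$.

**Previous results.** Hoefer, Schecker and Schewior [1] compute optimal linear contracts in polynomial time. They compute optimal general contracts in three cases:

- all $a_j$ are zero;
- each box has two prizes, one of them worthless to both parties;
- the boxes are identical and only one prize has positive value for the principal.

They ask whether the general problem can be solved efficiently, and whether the restriction $t_j\le b_j$ is without loss of generality.

Ezra, Feldman and Schlesinger [2] study a different model, in which the agent has no intrinsic values and payments cannot depend on the box. There, exact optimization is NP-hard, linear contracts give an $O(n^2m)$-approximation, and no constant factor is achievable for *correlated* boxes unless P = NP. Their NP-hardness does not transfer, since instances without intrinsic values are easy in the present model. Pashkovich, Skitsko and Xing [3] extend the study of linear contracts to matroids. Bowers et al. [4] give approximation schemes for related choice problems with independent values, under a utility-alignment condition.

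To my knowledge, neither a hardness result nor a sublinear approximation was known for general exploration contracts.

**New results.**

**Theorem 1.**
(a) For every $\varepsilon>0$, it is NP-hard to find a contract with $F(t)\ge \mathrm{OPT}/N^{1/2-\varepsilon}$.
(b) For $m=6$, it is NP-hard to approximate $\mathrm{OPT}$ within some constant factor greater than 1.

**Theorem 2.** A deterministic polynomial-time algorithm finds, for every instance, a contract with $F(t)=\Omega(\mathrm{OPT}/\sqrt{N\log N})$.

**Theorem 3.** Given arbitrary payments $t\ge0$, one can compute in polynomial time payments $0\le t'\le b$ with $F(t')\ge F(t)$.

Thus both questions of [1] are settled, and the exponent $1/2$ is optimal unless P = NP. The hard instances contain exponentially large numbers of polynomial bit length, so we do not claim strong NP-hardness.

## 2. A normal form

Put $w_j=a_j+b_j$. We represent selecting nothing by an extra box of cost zero, whose only prize has $a_j=b_j=t_j=0$. We use Weitzman's theorem [5] in the form given by Kleinberg, Waggoner and Weyl [6].

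**Fact 4.** Suppose a searcher has prize values $z_j\ge0$, and each *cap* $\zeta_i$ solves $\sum_{j\in i}p_j(z_j-\zeta_i)^+=c_i$. Call $\min(z_j,\zeta_i)$ the capped value of $j\in i$. The optimal expected utility equals the expected maximum capped value of the drawn prizes. A policy is optimal if it always selects a drawn prize of maximum capped value, and selects every prize it sees with $z_j>\zeta_i$.

The least solution of the cap equation is
$$\max_{\emptyset\ne T\subseteq i}\frac{\sum_{j\in T}p_jz_j-c_i}{\sum_{j\in T}p_j}.\tag{1}$$
Let $\varphi_i$ be this number for $z=a$. The *base level* of $j\in i$ is $\kappa_j=\min(a_j,\varphi_i)$. Let $X_i$ be the base level of the prize drawn in box $i$, and put
$$G_i(x)=\Pr[X_i\le x],\qquad G=\prod_iG_i,\qquad G_{-i}=\prod_{k\ne i}G_k.$$
Let $U$ be the set of all numbers $a_j$ and $\varphi_i$.

**Plans.** A *slot* is a pair $s\in\mathbb R^2$. Its first coordinate is its *level* $u(s)$, and its second is its *priority*. Slots are ordered lexicographically.

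An *option* for box $i$ consists of a *top slot* $\sigma_i$ and slots $s_j\le\sigma_i$ for $j\in i$, such that
$$u(\sigma_i)\ge\varphi_i,\qquad u(s_j)\ge a_j\ \text{ whenever }s_j\ne\sigma_i.$$
The top slot may be empty. The *net value* of slot $s$ is
$$\pi_i(s)=\sum_{j\in i:\,s_j=s}p_j\bigl(w_j-u(s)\bigr)-c_i\mathbf 1[s=\sigma_i].$$

A *plan* consists of one option per box. Prize $j\in i$ has *rank* $(s_j,i)$, again ordered lexicographically, and the drawn prize of highest rank *wins*. Let $S_i$ be the slot of the prize drawn in box $i$. The *value* of the plan is
$$\Phi=\sum_i\sum_s\pi_i(s)W_i(s),\qquad W_i(s)=\prod_{k\ne i}\Pr[(S_k,k)<(s,i)].$$
Every option satisfies $u(s_j)\ge\kappa_j$. Hence
$$W_i(s)\le G_{-i}(u(s)),\qquad \Pr[S_i=s]\le G_i(u(s)).\tag{2}$$

An option is *clean* if $u(s_j)\le w_j$ for all $j$ and $\pi_i(\sigma_i)\ge0$. All its net values are then nonnegative. The *base option*, with $\sigma_i=(\varphi_i,0)$ and $s_j=(\kappa_j,0)$, is clean.

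**Lemma 5.** From payments $t\ge0$ one can compute a plan with $\Phi=F(t)$ in polynomial time.

*Proof.* We handle ties by the perturbation used in [2]. Put $v_j=(a_j+t_j,\ b_j-t_j)$ and, in lexicographic order,
$$\sigma_i=\max_{\emptyset\ne T\subseteq i}\frac{\sum_{j\in T}p_jv_j-(c_i,0)}{\sum_{j\in T}p_j},\qquad s_j=\min(v_j,\sigma_i).$$
By (1), this is a plan.

Consider a searcher with values $z_j=v_j\cdot(1,\eta)$, for small $\eta>0$. There are finitely many deterministic policies, so his optimal utility is the agent's optimal utility plus $\eta F(t)$. By (1), his caps are $\sigma_i\cdot(1,\eta)$ and his capped values are $s_j\cdot(1,\eta)$. Comparing coefficients of $\eta$ in Fact 4 shows that $F(t)$ is the expected priority of the winner.

It remains to check that $\pi_i(s)$ equals $\Pr[S_i=s]$ times the priority of $s$. This is immediate below the top slot. For the top slot, the cap equation for all small $\eta$ gives $\sum_{j\in i:\,s_j=\sigma_i}p_j(v_j-\sigma_i)=(c_i,0)$. Adding the two coordinates gives the claim. ∎

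**Lemma 6.** From any plan one can compute in polynomial time a clean plan of no smaller value, and a contract $0\le t\le b$ with $F(t)\ge\Phi$.

*Proof.* Freeze the functions $W_i$, which are nonnegative and nondecreasing. We modify each box in two steps without decreasing $\sum_s\pi_i(s)W_i(s)$.

First, move each prize with $u(s_j)>w_j$ to $(w_j,0)$. This replaces a nonpositive term by zero.

Second, repeat the following while $\pi_i(\sigma_i)<0$. Let $x$ be the level at which the top slot would have net value zero, with $x=-\infty$ if it is empty. If the next lower occupied slot of the box has level at least $x$, merge the top slot into it. Otherwise move the top slot and its prizes to $(x,0)$.

There are at most $m+1$ such moves. In each, the net value being moved does not decrease and stays nonpositive, while its weight $W_i$ does not increase. So the sum does not decrease. Let $x'$ be the new top level and $T$ the set of moved prizes. The set $T$ contains all prizes with $a_j>x'$, and $w_j\ge x'$ on $T$. Therefore
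$$\sum_{j\in i}p_j(a_j-x')^+\le\sum_{j\in T}p_j(w_j-x')\le c_i.$$
Thus $x'\ge\varphi_i$, and we still have an option.

The resulting plan is clean. Slots have only moved down, so the new functions $W_i$ dominate the frozen ones. Since all net values are now nonnegative, the value has not decreased.

We now choose $z_j=a_j+t_j\in[a_j,w_j]$. Below the top slot, put $z_j=u(s_j)$. For the set $T$ of prizes in the top slot, of level $u$, choose $z_j\in[\max(a_j,u),w_j]$ with $\sum_{j\in T}p_j(z_j-u)=c_i$. This is possible by interpolation. The sum is at most $c_i$ at the lower endpoints because $u\ge\varphi_i$, and at least $c_i$ at the upper endpoints by cleanliness. Now $u(\sigma_i)$ is a cap, and the capped values are $u(s_j)$.

Let the agent consider the boxes in decreasing order of $(\sigma_i,i)$. He opens box $i$ unless he has seen a prize of rank above $(\sigma_i,i)$, and finally selects the highest-ranked prize seen. This policy selects the winner, and any top-slot prize it sees is the winner. By Fact 4 it is optimal for him. It gives the principal $\sum_i\sum_{j\in i}p_j(w_j-z_j)W_i(s_j)$, which is the value of the clean plan. Tie-breaking in her favor gives at least as much. ∎

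Lemmas 5 and 6 prove **Theorem 3**.

**Lemma 7.** The maximum value of a plan is $\mathrm{OPT}$, and this number has polynomial bit length. It is attained by a clean plan whose levels lie in $U$ and whose priorities are positive.

*Proof.* In a clean plan, round each level down to $U$. Replace each priority by the position of its slot in the sorted list of all slots used. This preserves the order of the slots, the option constraints and cleanliness, and decreases no net value. Only finitely many plans arise, each with a value of polynomial bit length. Apply Lemmas 5 and 6. ∎

## 3. Hardness

Let $\Gamma$ be a graph on vertices $1,\dots,K$ with independence number $\alpha$. Suppose that the earlier neighbors of each vertex form a union of at most $R\ge1$ intervals. Fix an integer $M\ge1$ and a rational $y\in(0,1]$. Put $L=KM$ and $B=3RL$.

Each vertex will have $M$ boxes called workers. A worker earns a substantial amount only if its top slot is raised, and this requires raising all of its *key* prizes. Raised keys reduce the earnings of the workers of earlier neighbors.

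### 3.1 Construction

The *stages* $1,\dots,L$ are assigned to the vertices in order, $M$ to each. There is also a stage 0. We first give each prize a probability and a stage. For each $l\in\{1,\dots,L\}$ there are two boxes.

- **Blocker $l$** has a prize of stage $l$ with probability $1-1/B$, and otherwise a prize of stage 0.
- **Worker $l$** has a *main prize* of stage $l$ and probability $1/2$. The stages before $l$ whose vertex is adjacent to that of $l$ form maximal intervals $I_1<\dots<I_\rho$, with $\rho\le R$. The worker also has *fillers* $0,\dots,\rho$ and *keys* $1,\dots,\rho$. Filler 0 has stage 0, filler $k\ge1$ has stage $1+\max I_k$, and key $k$ has stage $\min I_k$. They share probability $1/2$ in proportion to the weights $B^k$ for filler $k$ and $yB^{k-1}$ for key $k$.

The weights give the following property.

**(∗)** Let $1\le l<l'$. Among the prizes of worker $l'$ of stage at most $l$, the ratio of key probability to filler probability is exactly $y$ if the vertices of $l$ and $l'$ are adjacent. Otherwise it is at most $y/B$.

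For $0\le l\le L$, let $1/\Delta_l$ be the probability that all drawn prizes have stage at most $l$. Blocker $l$ ensures $\Delta_{l-1}\ge B\Delta_l$. Define
$$h_0=0,\qquad h_{l+1}=h_l+\Delta_l,\qquad h'_l=h_l-2R\Delta_l\quad(1\le l\le L),$$
with $h'_0=0$ and $h'_{L+1}=h_{L+1}$. Then $h_{l-1}<h'_l<h_l$ for $1\le l\le L$. The values are as follows.

| Prize | $a_j$ | $w_j=a_j+b_j$ |
|---|---|---|
| blocker prize of stage $k$ | $h_k$ | $h_k$ |
| filler of stage $k$ | $h'_k$ | $h'_k$ |
| main prize of worker $l$ | $h_l$ | $h_{l+1}$ |
| key of worker $l$, of stage $k$ | $h_k$ | $h_l+\Delta_l/p_j$ |

Blockers cost 0, and worker $l$ costs $\rho\Delta_l$. The construction takes time polynomial in $L$, $R$ and the bit length of $y$.

A box index $l$ will refer to worker $l$. We have $\varphi_l=h_l-2\rho\Delta_l\in[h'_l,h_l]$. All prizes other than main prizes have $\kappa_j=a_j$, and every prize of stage $k$ has base level in $[h'_k,h_k]$. Using blocker $l$ and $G_l(h_l)=1$ for the second statement, we get
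$$G(x)=\frac1{\Delta_l}\ \text{ on }[h_l,h'_{l+1}),\qquad G(x)\le G_{-l}(x)\le\frac1{B\Delta_l}\ \text{ for }x<h_l.\tag{3}$$
Since $h_{L+1}-h_l\le2\Delta_l$ and $(2R+2)/B\le2$, it follows that
$$(h_{L+1}-x)G(x)\le2\qquad(x\ge0).\tag{4}$$
Comparing key $k$ with filler $k-1$ shows that every key $j$ of worker $l$ satisfies
$$p_j\le y\,G_l(x)\qquad(x\ge a_j).\tag{5}$$

### 3.2 The optimal value

For $z\in\{0,\dots,M\}^K$, let $A_v$ be the sum of $z_{v'}$ over the later neighbors $v'$ of $v$. Put
$$Z=\max_z\sum_vz_v(1+y)^{-A_v}.$$

**Lemma 8.** $\ \tfrac12(1-y/3)M\alpha\le\mathrm{OPT}\le\tfrac12Z+2yRL+1$.

*Proof.* **Lower bound.** Choose the $M\alpha$ workers of a maximum independent set. Give each chosen worker $l$ the top slot $(h_l,1)$, containing its main prize and all its keys. Its fillers get $(a_j,0)$. All other boxes use their base options. The keys exactly cover the cost, so the plan is clean and $\pi_l(h_l,1)=\Delta_l/2$.

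Compare $W_l(h_l,1)$ with $G_{-l}(h_l)=1/\Delta_l$ factor by factor. Only chosen workers $l'>l$ give smaller factors. By (∗), each such factor is at least $1-y/B$ times the original one. So worker $l$ contributes at least $\frac12(1-Ly/B)\ge\frac12(1-y/3)$.

**Upper bound.** Take an optimal clean plan. Only workers contribute. Call worker $l$ *active* if $u(\sigma_l)\ge h_l$, and let $z_v$ count the active workers of vertex $v$.

Suppose $l$ is inactive, so that all its levels are below $h_l$. Its main prize has level at least $h'_l$, and contributes at most $(2R+1)/(2B)$ by (2) and (3). By (2)–(5), a key $j$ at level $x\ge a_j$ contributes at most
$$\bigl(\Delta_l+p_j(h_l-x)\bigr)G_{-l}(x)\le1/B+2y.$$
Fillers and the cost contribute nothing positive. The total is at most $3R/B+2yR=1/L+2yR$.

Suppose $l$ is active. In its top slot, the main prize can add at most $\Delta_l/2$ to the net value, each key at most $\Delta_l$, and fillers nothing. The cost is $\rho\Delta_l$, so cleanliness forces **all keys into the top slot**. Together with the cost, they contribute at most zero. It remains to bound the main prize, whose level $x$ lies in $[h_l,h_{l+1}]$.

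If $x\ge h'_{l+1}$, then (3) and $G_l(x)=1$ bound its contribution by $R/B\le1/L$. Otherwise, let $v$ be the vertex of $l$. Every active worker $l'$ of a later neighbor of $v$ has its main prize and all its keys above level $x$. By (∗), its factor in $W_l$ is at most $G_{l'}(x)/(1+y)$. The main prize therefore contributes at most
$$\tfrac12\Delta_lG(x)(1+y)^{-A_v}=\tfrac12(1+y)^{-A_v}.$$
Summing over the $L$ workers proves the lemma. ∎

### 3.3 Proof of Theorem 1

**(a)** Take $M=KR$ and $y=1/M$. Given $z$, sample each vertex $v$ independently with probability
$$1-(1+y)^{-z_v}\ge\frac{yz_v}{1+yz_v}\ge\frac{z_v}{2M}.$$
The sampled vertices with no sampled later neighbor form an independent set. Its expected size is at least $\frac1{2M}\sum_vz_v(1+y)^{-A_v}$. Hence $Z\le2M\alpha$. Since $2yRL=2M$, Lemma 8 gives
$$M\alpha/3\le\mathrm{OPT}\le4M\alpha,\qquad N\le2L(2R+2)=O(K^2R^2).$$

To make $R$ small, we use lexicographic graph powers, a classical tool for gap amplification. Assume $\varepsilon<1/2$ and fix $d=\lceil1/\varepsilon\rceil$. Given a graph $\Gamma_0$ on $\{1,\dots,k\}$, let $\Gamma$ have vertex set $\{1,\dots,k\}^d$ in lexicographic order. Two strings are adjacent if their letters at the first differing position are adjacent in $\Gamma_0$.

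Splitting by the first letter shows inductively that $\alpha=\alpha(\Gamma_0)^d$. The strings that first differ from a given string at a given position, and have a given letter there, form an interval. So we may take $K=k^d$ and $R=dk$, which gives $N=O(k^{2d+2})$.

If $F(t)\ge\mathrm{OPT}/N^{1/2-\varepsilon}$, then $(F(t)/(4M))^{1/d}$ approximates $\alpha(\Gamma_0)$ within a factor
$$(12N^{1/2-\varepsilon})^{1/d}=O\bigl(k^{(1+1/d)(1-2\varepsilon)}\bigr)=o(k^{1-\varepsilon}).$$
By Lemma 5, $F(t)$ is computable in polynomial time. Approximating the independence number of a $k$-vertex graph within $k^{1-\varepsilon}$ is NP-hard [7].

**(b)** For graphs of maximum degree 3, the independence number is NP-hard to approximate within some constant greater than 1 [8]. Subdivide every edge twice. This increases the independence number by exactly the original number of edges, which is at most six times the original independence number. So the hardness persists. List the original vertices first. Each vertex then has at most two earlier neighbors, so $R=2$ and $m=6$ suffice.

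Let $\delta$ be the reciprocal of a large integer, and take $y=\delta$ and $M=\delta^{-3}$. Call $v$ heavy if $z_v\ge\delta M$. The heavy vertices with no heavy later neighbor are independent. Every other vertex has $z_v<\delta M$ or $(1+y)^{-A_v}\le1/(y\delta M)=\delta$. Thus $Z\le M\alpha+\delta MK$, and Lemma 8 gives
$$|2\,\mathrm{OPT}/M-\alpha|\le11\delta K\le44\delta\alpha.$$
A sufficiently small constant $\delta$ proves the claim. ∎

## 4. The algorithm

We compute two plans and convert the better one into a contract by Lemma 6. The first moves prizes only a short distance. If it earns little, then few prizes can interfere with one another, and linear programming recovers a large part of an optimal plan.

Assume $\mathrm{OPT}>0$. By Lemma 7, we can try polynomially many powers of two and so assume that we know $\gamma$ with
$$\frac{\mathrm{OPT}}{32N}<\gamma\le\frac{\mathrm{OPT}}{16N}.$$

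Define a set $Q\subseteq U$ of *checkpoints* by scanning $U$ downwards. Take $\max U$. Then take $x$ whenever $(q-x)G(x)\ge\gamma$, where $q$ is the last checkpoint taken. Write $q^+$ for the next checkpoint above $q$, and $\bar x$ for the least checkpoint that is at least $x$. Abbreviate $\overline{u(s)}$ to $\bar u(s)$. Then $G>0$ on $Q$, and
$$(q^+-q)G(q)\ge\gamma,\qquad(\bar x-x)G(x)<\gamma\quad(x\in U).\tag{6}$$

### 4.1 The first plan

Call $j\in i$ *long* if $q=\bar a_j$ satisfies $q<\varphi_i$ and $w_j\ge q^+$. Its *weight* is $p_j/G_i(q)$. Let $D_q$ be the total weight of the long prizes with $\bar a_j=q$, and put
$$H=\sum_{q\in Q}\min(1,D_q).$$

**Lemma 9.** A plan of value at least $\gamma H/2$ can be computed in polynomial time.

*Proof.* Start from the base options and move each long prize to $(\bar a_j,1)$. The plan is clean. Condition on $X_i\le q$ for all $i$, an event of probability $G(q)$. No drawn slot then exceeds $(q,1)$. A long prize in that slot is drawn with probability at least $1-e^{-D_q}\ge\frac12\min(1,D_q)$. Each such prize has $w_j-q\ge q^+-q$. By (6), slot $(q,1)$ contributes at least $\frac\gamma2\min(1,D_q)$. ∎

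### 4.2 The second plan

**Random options.** Consider random options with slots in $U\times\{0,1\}$. Introduce a nonnegative variable $z_{i\sigma}$ for the probability that box $i$ has top slot $\sigma$. Introduce $z_{j\sigma s}\ge0$ for the probability that, in addition, $j\in i$ has slot $s$. Variables exist only for combinations allowed in an option, and they satisfy
$$\sum_\sigma z_{i\sigma}=1,\qquad\sum_sz_{j\sigma s}=z_{i\sigma}.$$
Every solution is realized by sampling the top slot and then the slots of the prizes. The expectations $\mathbb E\pi_i(s)$ are linear in these variables. So are the *loads*
$$\lambda_i(q)=\frac{\Pr[X_i\le q,\ S_i\ge(q,1)]}{G_i(q)}\qquad(q\in Q).$$
Base options have zero load.

**The programs.** For $0\le d\le\lceil\log_2|Q|\rceil$, split the sorted set $Q$ into consecutive groups of $2^d$ checkpoints, the last possibly shorter. These are the *nodes of height $d$* of a binary tree. For a node $V$, put $I_V=\{i:\bar\varphi_i\in V\}$. At each height, these sets partition the boxes.

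Try every height $d$ and every interval $J$ of checkpoints. For each node $V$ of height $d$, each possibly empty interval $\Lambda\subseteq V\cap J$, and each multiple $\beta\in[0,\frac14]$ of $1/(8|Q|)$, solve the following linear program over random options for the boxes of $I_V$:
$$
\begin{aligned}
\text{maximize}\quad&\sum_{i\in I_V}\sum_{q\in\Lambda}\mathbb E\pi_i(q,1)\,G_{-i}(q)\\
\text{subject to}\quad&\mathbb E\pi_i(s)\ge0&&\text{for all }i\in I_V\text{ and all }s,\\
&\textstyle\sum_{i\in I_V}\lambda_i(q)\le\frac14&&\text{for }q\in\Lambda,\\
&\textstyle\sum_{i\in I_V}\lambda_i(q)\le\beta&&\text{for }q\in J\setminus V.
\end{aligned}
$$
Use the standard knapsack dynamic program to choose one pair $(\Lambda_V,\beta_V)$ per node, with $\sum_V\beta_V\le\frac14$, maximizing the sum of the optimal values. Let $P$ be the best total over all $d$ and $J$.

**Lemma 10.** A plan of value at least $P/2$ can be computed in polynomial time.

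*Proof.* Sample the options of the boxes independently from the chosen solutions. At each $q\in\bigcup_V\Lambda_V$, the total load is at most $1/2$. Hence
$$\mathbb EW_i(q,1)\ge\prod_{k\ne i}G_k(q)(1-\lambda_k(q))\ge\tfrac12G_{-i}(q).$$
By independence, $\mathbb E\Phi=\sum_{i,s}\mathbb E\pi_i(s)\,\mathbb EW_i(s)$. All terms are nonnegative, so $\mathbb E\Phi\ge P/2$.

To derandomize, fix the boxes one at a time, maximizing the conditional expectation. For each choice of a box's top slot, this expectation is a constant plus a separate term for each of its prizes. So the best option can be found in polynomial time. ∎

### 4.3 Analysis of the second plan

**Lemma 11.** $\ P=\Omega\bigl(\mathrm{OPT}/((H+1)\log N)\bigr)$.

*Proof.* Fix an optimal plan as in Lemma 7. In this proof, $s_j,\sigma_i,S_i,\pi_i,W_i$ refer to that plan. An *atom* is a pair $(i,s)$ with positive contribution $C(i,s)=\pi_i(s)W_i(s)$. There are at most $N$ atoms, and each has $G(u(s))>0$ by (2).

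**Step 1: much of the value lies at uncongested levels.** For $G(x)>0$, define
$$Y_i(x)=\frac{\Pr[X_i\le x<u(S_i)]}{G_i(x)},\qquad Y(x)=\sum_iY_i(x).$$
Replace the option of one box $k$ by its base option. For an atom $(i,s)$ with $i\ne k$, the factor of box $k$ in $W_i(s)$ was at most $G_k(u(s))(1-Y_k(u(s)))$. It becomes $G_k(u(s))$, because $s$ has positive priority. So the atom's contribution is multiplied by at least $1+Y_k(u(s))$. All other contributions remain nonnegative. Optimality therefore gives
$$\sum_{i\ne k}\sum_sC(i,s)Y_k(u(s))\le\sum_sC(k,s).$$
Add the terms with $i=k$, using $Y_k\le1$, and sum over $k$. This yields $\sum_{i,s}C(i,s)Y(u(s))\le2\,\mathrm{OPT}$.

Call an atom *good* if $Y(u(s))\le4$ and $C(i,s)\ge4\gamma$. Good atoms contribute at least $\mathrm{OPT}/2-4\gamma N\ge\mathrm{OPT}/4$.

**Step 2: choosing $J$, $d$ and the intervals $\Lambda_V$.** Partition $Q$ greedily into intervals, called blocks. Each block either has $\sum_qD_q\le1$ and is as long as possible, or is a single checkpoint with $D_q>1$. Two consecutive blocks together have $\sum_q\min(1,D_q)\ge1$. So there are at most $2H+1$ blocks.

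Assign each good atom $(i,s)$ to the block containing $\bar u(s)$. Give it class 0 if $\bar u(s)\le\bar\varphi_i$. Otherwise, its class is the height of the lowest node containing both $\bar\varphi_i$ and $\bar u(s)$. These then lie in the node's lower and upper child, respectively.

There are $O(\log N)$ classes. So the set $\mathcal A$ of good atoms of some block and class has total contribution
$$C(\mathcal A)=\Omega\bigl(\mathrm{OPT}/((H+1)\log N)\bigr).$$
Let $u_0$ be the lowest level in $\mathcal A$, and let $J$ be the part of the block from $\bar u_0$ upwards. Let $d$ be the class if it is positive, and the height of the root otherwise. For each node $V$ of height $d$, let $\Lambda_V\subseteq V\cap J$ be the smallest interval containing $\bar u(s)$ for all $(i,s)\in\mathcal A$ with $i\in I_V$.

**Step 3: random options.** Box $i$ draws $\theta_i$ uniformly from $[0,1]$. It *selects* each slot $s$ with
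$$(i,s)\in\mathcal A,\qquad\theta_i\le W_i(s)/G_{-i}(\bar u(s)).$$
The ratio is at most 1 by (2). If no slot is selected, the box uses its base option. Otherwise, let $\hat s$ be the highest selected slot and put $\hat q=\bar u(\hat s)$. Call the box *raised* if $\hat q\ge\varphi_i$. Define its new option as follows.

- The top slot is $(\hat q,1)$ if the box is raised, and $(\varphi_i,0)$ otherwise.
- If the box is raised and $s_j\ge\hat s$, prize $j$ has *anchor* $\hat s$. Any other prize has anchor $s_j$ if $s_j$ is selected, and no anchor otherwise.
- A prize with anchor $s$ and $w_j\ge\bar u(s)$ is *placed* at $(\bar u(s),1)$.
- An unplaced prize gets $(a_j,0)$ if the box is raised, and $(\kappa_j,0)$ otherwise.

This is a valid option. A placed prize outside the new top slot was outside the old top slot, so its new level is at least $u(s_j)\ge a_j$. In a raised box, an unplaced prize has $a_j\le\hat q$, because either $s_j<\hat s$ or $w_j<\hat q$. In a box that is not raised, the top slot is the same as in the base option. In both cases, all slots of priority 0 have nonnegative net value.

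**Step 4: the objective.** Put $e(s)=\Pr[S_i=s]\,(\bar u(s)-u(s))$. By (2) and (6), $e(s)W_i(s)<\gamma$. Hence $e(s)\le\pi_i(s)/4$ for every selected $s$.

The prizes of a selected slot $s$, together with the cost if $s=\sigma_i$, add at least $\pi_i(s)-e(s)$ to the net value of $(\bar u(s),1)$. Leaving out those with $w_j<\bar u(s)$ only removes negative terms.

If the box is raised and $\hat s\ne\sigma_i$, we must still account for the cost. The prizes of $\sigma_i$ are then anchored at $\hat s$, and $\hat q\le\bar u(\sigma_i)$. Together with the cost, they add at least
$$\pi_i(\sigma_i)-e(\sigma_i)\ge-\gamma/W_i(\hat s)\ge-\pi_i(\hat s)/4,$$
where we used $W_i(\sigma_i)\ge W_i(\hat s)$. All other placed prizes add nonnegative amounts.

Thus all new net values are nonnegative, and each selected $s$ accounts for at least $\pi_i(s)/2$. Multiplying by the selection probabilities shows that the objectives of the programs sum to at least $C(\mathcal A)/2$.

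**Step 5: the loads.** Fix $q\in J$, and consider $j\in i\in I_V$ with $\kappa_j\le q$. This prize adds to the load $p_j/G_i(q)$ times the probability that its new slot is at least $(q,1)$.

We first note that if its new level exceeds $q$, then
$$\hat q>q\quad\text{and}\quad u(s_j)>q.\tag{7}$$
Indeed, if $j$ is placed with anchor $s$, then $\bar u(s)>q$, so $u(s_j)\ge u(s)>q$. If $j$ is unplaced, then the box is raised and $q<a_j\le\hat q$. In that case $u(s_j)\ge\min(a_j,u(\hat s))>q$.

We split the load into three parts.

*(i) The new slot is $(q,1)$.* This requires $q\in\Lambda_V$. Its probability is at most the maximum of $W_i(s)/G_{-i}(q)$ over atoms $(i,s)\in\mathcal A$ with $s\le s_j$ and $\bar u(s)=q$. For every such $s$,
$$p_jW_i(s)\le\Pr[\,j\text{ wins in the optimal plan, and all }X_k\le q\,].$$
These events are disjoint for different $j$, and their total probability is at most $G(q)$. So this part of the load is at most 1.

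*(ii) The new level exceeds $q$, and $\varphi_i\le q$.* By (7), $\bar\varphi_i\le q<\hat q$. Hence the class is positive, $q\in V$, and $\bar\varphi_i$ is in the lower child of $V$.

Suppose $q\in\Lambda_V$. Let $u_V$ be the lowest level of an atom of $\mathcal A$ from $I_V$. Since $\bar u_V$ is in the upper child, $\kappa_j\le\varphi_i<u_V\le q<u(s_j)$. So $j$ is counted in $Y(u_V)$, with weight $p_j/G_i(u_V)\ge p_j/G_i(q)$. On $\Lambda_V$, this part of the load is therefore at most $Y(u_V)\le4$.

*(iii) The new level exceeds $q$, and $\varphi_i>q$.* Here $a_j=\kappa_j\le q$, so $j$ is placed at a checkpoint of $J$ above $q$. Thus $j$ is long. Also $J$ is not a single checkpoint, so $\sum_{q'\in J}D_{q'}\le1$.

If $a_j\le u_0$, charge $j$ the amount $p_j/G_i(u_0)$, which is counted in $Y(u_0)\le4$ by (7). Otherwise $\bar a_j\in J$, and we charge $j$ its weight $p_j/G_i(\bar a_j)$. In both cases the charge is at least $p_j/G_i(q)$ and **does not depend on $q$**. The charges of all prizes that fall under (iii) for some $q$ sum to at most 5. Let $\chi_V$ be the total charge in $I_V$.

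Altogether, the load of $I_V$ is at most $1+4+5=10$ on $\Lambda_V$. On $J\setminus V$ only (iii) occurs, so there the load is at most $\chi_V$, where $\sum_V\chi_V\le5$.

**Step 6: scaling.** Let each box use the option from Step 3 with probability $1/40$, and its base option otherwise. The loads on $\Lambda_V$ become at most $1/4$. Let $\beta_V$ be $\chi_V/40$ rounded up to a multiple of $1/(8|Q|)$. Then $\sum_V\beta_V\le\frac18+\frac18$. All constraints hold, and so $P\ge C(\mathcal A)/80$. ∎

**Proof of Theorem 2.** By Lemmas 9–11, the better of the two plans has value
$$\Omega\!\left(\mathrm{OPT}\cdot\max\left\{\frac HN,\ \frac1{(H+1)\log N}\right\}\right)=\Omega\!\left(\frac{\mathrm{OPT}}{\sqrt{N\log N}}\right).$$
The last step uses the first term if $H\ge\sqrt{N/\log N}$ and the second otherwise. Lemma 6 converts the plan into a contract of at least this value. ∎
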